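\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{epigraph}

\newcommand{\lra}{\longrightarrow}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Om}{\underline{\Omega}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Gal}{\mathrm{Gal}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{dem}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\title{Two Lattices and the Stable Lifting Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

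\begin{document}

\begin{abstract}
Let $V$ be a $d$-dimensional representation of a profinite group, over a field with $p^r$ elements. The Stable Lifting Theorems of De Clercq and Florence assert that two natural surjections onto the small Omega power $\Om^n(V)$ are of Kummer type, as soon as $n \geq r(d-1)-1$. Cohomology classes therefore lift along them, after a cyclotomic twist. We give a short proof of both theorems from the definitions, with the original bounds on $n$ and on the depth. The main point is that, in this range, $\Om^n(V)=M/p^{n+1}N$ for two explicit lattices $M \subset N$ of functions on $V^*$, the larger of which is a direct summand of a permutation lattice (Proposition \ref{presentation}). This is proved by summing over two parallel hyperplanes, and by applying Legendre's formula. The two theorems (Theorems \ref{first} and \ref{second}) are then special cases of one lemma on lattices.
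\end{abstract}

\maketitle

\epigraph{Il semble que la perfection soit atteinte non quand il n'y a plus rien \`a ajouter, mais quand il n'y a plus rien \`a retrancher.}{Antoine de Saint-Exup\'ery.}

\tableofcontents

\section{Introduction.}

Let $k$ be a finite field with $q=p^r$ elements, let $G$ be a profinite group, and let $V$ be a $d$-dimensional representation of $G$ over $k$. In \cite{DCF1}, De Clercq and Florence attach to $V$ its small Omega powers $\Om^n(V)$. These are modules over the truncated Witt vectors $\W_{n+1}(k)$, built from divided powers. The main results of that paper are the two Stable Lifting Theorems (\cite{DCF1}, Theorems 16.2 and 16.3). Put $e:=r(d-1)$, and assume that $n \geq e-1$. The theorems say that the surjections
$$\Frob^t: \Om^{n+t}(V) \lra \Om^n(V^{(t)}) \qquad \mbox{and} \qquad \bigoplus_{L \in \P(V)} \Om^n(L) \lra \Om^n(V)$$
are of Kummer type, of depth at most $n+t$ and $n+e$, respectively. This means that they can be assembled from the reduction maps of Witt vectors, by operations which preserve the liftability of cohomology classes.

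The original proof goes through several constructions. A polynomial law, the Transfer, is first defined (\textit{loc.\ cit.}, Section 11). A perfect duality between small Omega powers is then obtained, by enlarging $k$ and using an identity involving traces (Section 12). This duality, together with a study of divided powers in rank two, lets the Transfer act on small Omega powers. In turn, the Transfer gives the structure of $\Om^n(V)/p^m$ and the Frobenius Integral Formula (Section 13), from which the theorems are deduced. We know of no other proof. The same authors later obtained a lifting theorem of a similar flavour (\cite{DCF3}, Theorem A), whose coefficients are Witt lifts of equivariant line bundles instead of Omega powers.

Our proof needs no Transfer, no duality theorem, no extension of $k$ and no Integral Formula. It rests on two ideas.

\subsection{First idea.}
We work with lattices over $\W(k)$, and pass to torsion modules at the very end. Let $N$ be the lattice of suitably homogeneous functions $V^* \lra \W(k)$. Each vector of $V$ defines such a function, and these span a sublattice $M$. We prove that
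$$p^e N \subset M \subset N \qquad \mbox{and} \qquad \Om^n(V) = M/p^{n+1}N.$$
Up to Frobenius twist, the two surjections above become the quotient maps
$$M/p^{n+t+1}N \lra M/p^{n+1}N \qquad \mbox{and} \qquad M/p^{n+1}M \lra M/p^{n+1}N.$$
Since $N$ is a direct summand of a permutation lattice, it is a formal matter to see that they are of Kummer type.

\subsection{Second idea.}
The inclusion $p^eN \subset M$ is given by a formula: $p^e$ times a basis vector of $N$ is the difference between the sums over two parallel hyperplanes of $V$. Hence $M/p^{n+1}N$ has explicit generators and relations, and we only have to check that these particular relations hold in $\Om^n(V)$. This amounts to a single congruence for a polynomial with integer coefficients (Lemma \ref{congruence}).

\medskip

Both computations use classical techniques. The hyperplane formula is a form of the inversion of the finite Radon transform (see \cite{Bo}), and the same count appears in the proof of Proposition 13.4 of \cite{DCF1}. The congruence is proved by the method of Wan \cite{Wa} for divisibility theorems in the style of Ax \cite{Ax}. Chandler, Sin and Xiang apply that method to linear forms in their work on incidence matrices of points and subspaces (\cite{CSX}, Section 4), and the inclusion $M \subset N$ is a twisted relative of their point-hyperplane incidence map. Finally, the strategy of exhibiting the Frobenius as a pullback of a surjection induced from rank one is that of \cite{DCF1}. The formal arguments of our Section \ref{seckummer} are close to those of \cite{DCF1}, Section 14, and \cite{DCF2}, Section 4. Our contribution is the presentation $\Om^n(V)=M/p^{n+1}N$, its direct proof, and the deduction of both theorems from it.

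Here is the plan. Section \ref{secnota} fixes notation. In Section \ref{secomega}, we recall the definition of small Omega powers, and rewrite it in terms of ordinary polynomials. The congruence is proved in Section \ref{seccong}, and the presentation in Section \ref{seclattices}. Section \ref{seckummer} contains the lemma on lattices. The two theorems are stated and proved in Section \ref{secstable}. The proofs take only definitions from \cite{DCF1}.

\section{Notation and basic facts.}\label{secnota}

We fix a prime $p$, a field $k$ with $q=p^r$ elements, and a profinite group $G$. For an integer $m \geq 0$, let $\sigma(m)$ be the sum of its digits in base $p$. One has $\sigma(m) \equiv m$ modulo $p-1$, and Legendre's formula reads
$$v_p(m!)=\frac{m-\sigma(m)}{p-1}.$$

\subsection{Witt vectors.}
We write $\W$ for the ring of Witt vectors of $k$, and $\W_a$ for $\W/p^a$. Let $\tau: k \lra \W$ be the Teichm\"uller representative. For $n \geq 0$ and $\lambda \in k$, put
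$$\chi_n(\lambda):=\tau(\lambda)^{p^n}.$$
The map $\chi_n$ is multiplicative, and $\chi_n(0)=0$. In any commutative ring, the class of $x^{p^n}$ modulo $p^{n+1}$ depends only on the class of $x$ modulo $p$, by the binomial formula and induction on $n$.

\subsection{Representations and cohomology.}
By a $(\W,G)$-module, we mean a finite $\W$-module with a continuous linear action of $G$. It is called a $(k,G)$-module if it is killed by $p$. Tensor products are over $\W$, unless otherwise stated. For an open subgroup $U \subset G$ and a $(\W,U)$-module $A$, Shapiro's Lemma gives isomorphisms $H^s(G,\Ind_U^G A) \simeq H^s(U,A)$, natural in $A$ (\cite{Se}, I.2.5).

In the whole text, $V$ is a $(k,G)$-module of dimension $d \geq 1$, with dual $V^*$ and set of lines $\P(V)$. We put
$$e:=r(d-1).$$
Every hyperplane of $V$ thus has dimension $e$ over $\F_p$.

Let $V^{(t)}$ be the base change of $V$ along the automorphism $\lambda \mapsto \lambda^{p^t}$ of $k$. Base change gives $G$-equivariant bijections $v \mapsto v^{(t)}$ from $V$ to $V^{(t)}$, and $\phi \mapsto \phi^{(t)}$ from $V^*$ to $(V^{(t)})^*$. They satisfy
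\begin{equation}\label{twist}
(\lambda \phi)^{(t)}=\lambda^{p^t}\phi^{(t)}, \qquad \phi^{(t)}(v^{(t)})=\phi(v)^{p^t}.
\end{equation}

\section{Small Omega powers.}\label{secomega}

Let $n \geq 0$ be an integer. Denote by $\Gamma^{p^n}$ the $p^n$-th divided power functor on $\W$-modules, and by $[x]_i$ the $i$-th divided power of an element $x$ (see \cite{Ro}). By the universal property of divided powers, there is a unique $\W$-bilinear pairing
$$\langle \cdot,\cdot \rangle: \Gamma^{p^n}(V) \times \Gamma^{p^n}(V^*) \lra \W_{n+1}$$
with the following property. For every commutative $\W$-algebra $R$, every $v \in V \otimes R$ and every $\phi \in V^* \otimes R$, the element $\langle [v]_{p^n},[\phi]_{p^n} \rangle$ of $R/p^{n+1}$ is the $p^n$-th power of any lift of $\phi(v) \in R/p$.

\begin{defi}[\cite{DCF1}, Sections 8, 10 and 12]
Let $(v)_n$ be the class of $[v]_{p^n}$ in the quotient of $\Gamma^{p^n}(V)$ by the left kernel of this pairing. The small Omega power $\Om^n(V)$ is the $\W$-span of the classes $(v)_n$, for $v \in V$. The group $G$ acts on it by $g(v)_n=(gv)_n$. For $t \geq 1$, the Frobenius is the $\W$-linear map
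$$\Frob^t: \Om^{n+t}(V) \lra \Om^n(V^{(t)}), \qquad (v)_{n+t} \mapsto (v^{(t)})_n.$$
\end{defi}

In the range of interest to us, the existence of $\Frob^t$ will be a by-product of the proof of Theorem \ref{first}. The next lemma lets us forget about divided powers.

\begin{lem}\label{poly}
Let $\phi_1,\ldots,\phi_d$ be a basis of $V^*$. For each $v \in V$, let $\tilde v \in \W[Y_1,\ldots,Y_d]$ be an arbitrary lift of the linear form $\sum_i \phi_i(v)Y_i$. Then, for scalars $c_v \in \W$,
$$\sum_v c_v (v)_n=0 \quad \Longleftrightarrow \quad \sum_v c_v \tilde v^{p^n} \equiv 0 \pmod{p^{n+1}}.$$
\end{lem}

\begin{dem}
Take $R=\W[Y_1,\ldots,Y_d]$ and $\phi=\sum_i Y_i\phi_i$. The coefficients of
$$[\phi]_{p^n}=\sum_{m_1+\ldots+m_d=p^n} Y_1^{m_1}\cdots Y_d^{m_d}\,[\phi_1]_{m_1}\cdots[\phi_d]_{m_d}$$
generate $\Gamma^{p^n}(V^*)$. So $\sum c_v[v]_{p^n}$ lies in the left kernel if and only if its pairing with $[\phi]_{p^n}$ vanishes. That pairing is $\sum c_v\tilde v^{p^n}$ modulo $p^{n+1}$.
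\end{dem}

In particular, $(\lambda v)_n=\chi_n(\lambda)(v)_n$ for $\lambda \in k$. For a line $L=kv$, the lemma shows that $\Om^n(L)$ is a free $\W_{n+1}$-module with basis $(v)_n$. Note also that $\Om^0(V)=V$.

\section{A congruence for sums of powers.}\label{seccong}

\begin{lem}\label{congruence}
For all integers $n,e \geq 0$, the polynomial
$$\sum_{0 \leq a_1,\ldots,a_e \leq p-1} \Big( (Z_0+a_1Z_1+\ldots+a_eZ_e)^{p^n}-(a_1Z_1+\ldots+a_eZ_e)^{p^n} \Big)$$
is divisible by $p^e$ in $\Z[Z_0,\ldots,Z_e]$.
\end{lem}

\begin{dem}
Put $u(m):=\sum_{a=0}^{p-1}a^m$, with $0^0=1$. This integer is divisible by $p$, unless $m$ is a positive multiple of $p-1$. In our polynomial, the monomials not involving $Z_0$ cancel. If $m_0>0$ and $m_0+\ldots+m_e=p^n$, the coefficient of $Z_0^{m_0}\cdots Z_e^{m_e}$ is
$$\frac{(p^n)!}{m_0!\cdots m_e!}\; u(m_1)\cdots u(m_e).$$
Let $j$ be the number of indices $i \geq 1$ such that $m_i$ is a positive multiple of $p-1$. For these indices, $\sigma(m_i) \geq p-1$. As $\sigma(m_0) \geq 1$, Legendre's formula shows that the multinomial coefficient has valuation
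$$\frac{\sigma(m_0)+\ldots+\sigma(m_e)-1}{p-1} \geq j.$$
Each of the other $e-j$ indices contributes a factor $u(m_i)$ divisible by $p$.
\end{dem}

\section{The two lattices.}\label{seclattices}

\begin{defi}
Let $n \geq 0$ be an integer. Put
$$N=N_n(V):=\{ f: V^* \lra \W \;\mid\; f(\lambda\phi)=\chi_n(\lambda)f(\phi) \mbox{ for all } \lambda \in k,\ \phi \in V^* \}.$$
For $v \in V$, define $\hat v \in N$ by $\hat v(\phi):=\chi_n(\phi(v))$. Let $M=M_n(V) \subset N$ be the $\W$-span of the functions $\hat v$.
\end{defi}

The group $G$ acts on $N$ by $(gf)(\phi)=f(\phi \circ g)$. We have $g\hat v=\widehat{gv}$ and $\widehat{\lambda v}=\chi_n(\lambda)\hat v$.

For a nonzero $\psi \in V^*$, let $\delta_\psi \in N$ be the function which takes the value $\chi_n(\lambda)$ at $\lambda\psi$, and vanishes outside the line $k\psi$. Picking one $\psi$ on each line of $V^*$, we get a basis of $N$ over $\W$.

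\begin{lem}[The Hyperplane Formula]\label{hyperplane}
Let $\psi \in V^*$ and $x \in V$ satisfy $\psi(x)=1$. Put $H:=\Ker(\psi)$. Then
$$p^e\delta_\psi=\sum_{h \in H}\big(\widehat{x+h}-\hat h\big).$$
In particular, $p^eN \subset M$.
\end{lem}

\begin{dem}
Evaluate the sum at $\phi \in V^*$. If $\phi=\lambda\psi$, each of its $p^e$ terms equals $\chi_n(\lambda)$. Otherwise, $\phi$ is nonzero on $H$, so that $\phi(x)=\phi(h_0)$ for some $h_0 \in H$. The value is then
$$\sum_{h \in H}\chi_n(\phi(h_0+h))-\sum_{h \in H}\chi_n(\phi(h)),$$
which is zero because translation by $h_0$ permutes $H$.
\end{dem}

\begin{coro}\label{lines}
There is a $G$-equivariant isomorphism
$$M/p^{n+1}M \stackrel{\sim}{\lra} \bigoplus_{L \in \P(V)}\Om^n(L),$$
sending $\hat v$ to $(v)_n \in \Om^n(kv)$, for every nonzero $v \in V$.
\end{coro}

\begin{dem}
Pick a generator $v_L$ of each line $L$. The functions $\hat v_L$ generate $M$. By Lemma \ref{hyperplane}, $M$ has the same rank as $N$, namely $\vert\P(V^*)\vert=\vert\P(V)\vert$. Hence they form a basis of $M$, and $\hat v_L \mapsto (v_L)_n$ defines an isomorphism. It has the required effect on every $\hat v$, because replacing $v$ by $\lambda v$ multiplies both $\hat v$ and $(v)_n$ by $\chi_n(\lambda)$. Equivariance follows.
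\end{dem}

Composing with the sum of the natural maps $\Om^n(L) \lra \Om^n(V)$, we obtain a $G$-equivariant surjection
$$\pi: M \lra \Om^n(V), \qquad \hat v \mapsto (v)_n.$$
We can now compute its kernel.

\begin{prop}\label{presentation}
Assume that $n \geq e-1$. Then $p^{n+1}N \subset M$, and $\pi$ induces an isomorphism of $(\W,G)$-modules
$$M/p^{n+1}N \stackrel{\sim}{\lra} \Om^n(V).$$
\end{prop}

\begin{dem}
The inclusion comes from Lemma \ref{hyperplane}. For $f \in M$ and $\phi \in V^*$, we have
$$\langle \pi(f),[\phi]_{p^n}\rangle=f(\phi) \ \mbox{ in } \W_{n+1},$$
since this holds for $f=\hat v$ by definition. Thus $\Ker(\pi) \subset p^{n+1}N$.

For the opposite inclusion, we must show that $\pi$ kills each $p^{n+1}\delta_\psi$. With the notation of Lemma \ref{hyperplane},
\begin{equation}\label{relation}
\pi(p^{n+1}\delta_\psi)=p^{n+1-e}\sum_{h \in H}\big((x+h)_n-(h)_n\big).
\end{equation}
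Let $y_1,\ldots,y_e$ be a basis of $H$ over $\F_p$. Choose lifts $\tilde x,\tilde y_1,\ldots,\tilde y_e$ as in Lemma \ref{poly}. Each $h \in H$ is uniquely of the form $\sum a_iy_i$, with integers $0 \leq a_i \leq p-1$. We take $\tilde h:=\sum a_i\tilde y_i$ as the lift of $h$, and $\tilde x+\tilde h$ as the lift of $x+h$. Substituting $Z_0=\tilde x$ and $Z_i=\tilde y_i$ in Lemma \ref{congruence} gives
$$\sum_{h \in H}\big((\tilde x+\tilde h)^{p^n}-\tilde h^{p^n}\big) \equiv 0 \pmod{p^e}.$$
Multiply by $p^{n+1-e}$ and apply Lemma \ref{poly}: the element (\ref{relation}) is zero.
\end{dem}

\begin{ex}
Let $V$ be a plane over $\F_2$. Then $N=\Z_2^3$, and $M$ is spanned by $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$. For every $n \geq 0$, the module $\Om^n(V)$ thus consists of the triples in $(\Z/2^{n+1})^3$ whose sum is even.
\end{ex}

\begin{rem}
In the Hyperplane Formula, the vectors $x+h$ span distinct lines, none of which lies in $H$. So $p^e\delta_\psi$ is not divisible by $p$ in $M$, and $N/M$ has exponent exactly $p^e$. The condition $n \geq r(d-1)-1$ of \cite{DCF1} is therefore equivalent to the inclusion $p^{n+1}N \subset M$.
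\end{rem}

\section{Surjections of Kummer type.}\label{seckummer}

We recall two notions from \cite{DCF1}, Section 14. A short exact sequence is identified here with the surjection that it contains.

\begin{defi}
Let $m \geq 1$ be an integer. The surjections of Kummer type, of depth $\leq m$, form the smallest class of surjections of $(\W,U)$-modules, for $U$ ranging over the open subgroups of $G$, with the following properties.

i) It contains the reduction $\W_{m+1} \lra \W_m$, with trivial action.

ii) It is closed under finite direct sums, under pullback and pushforward of extensions, under induction from open subgroups, and under composition.
\end{defi}

\begin{defi}\label{cyclo}
Let $s \geq 0$ be an integer. A morphism of $(\W,G)$-modules is $s$-surjective if it induces a surjection on $H^s(U,\cdot)$, for every open subgroup $U \subset G$. An $s$-cyclotomic module of depth $m$ is a $(\W,G)$-module $\T$, free of rank one over $\W_{m+1}$, such that $\T \lra \T/p$ is $s$-surjective.
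\end{defi}

Pullbacks and pushforwards of a surjection $f: B \lra A$ will occur in the following concrete forms.

\smallskip
(Pull) For a submodule $A' \subset A$, the surjection $f^{-1}(A') \lra A'$ is the pullback of $f$ along the inclusion.

(Push) If $f$ factors as $B \lra B' \stackrel{f'}{\lra} A$, then $f'$ is the pushforward of $f$ along the induced map $\Ker(f) \lra \Ker(f')$.
\smallskip

Both operations preserve $s$-surjectivity. For (Push), this is obvious. For (Pull), note that $f$ is $s$-surjective if and only if all connecting maps $H^s(U,A) \lra H^{s+1}(U,\Ker(f))$ vanish, and that the connecting maps of the pullback factor through these.

\begin{lem}[The Lattice Lemma]\label{lattice}
Let $N=N_n(V)$ and $M=M_n(V)$, for some $n \geq 0$. Let $1 \leq a<b$ be integers, and let $C$ be a $G$-stable $\W$-submodule of $N$, such that
$$p^bN \subset C \subset p^aN \subset M.$$
Denote by $f: M/C \lra M/p^aN$ the quotient map.

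1) The surjection $f$ is of Kummer type, of depth $\leq b-1$.

2) If $\T$ is $s$-cyclotomic of depth $b-1$, then $f \otimes \T$ is $s$-surjective.
\end{lem}

\begin{dem}
Let $P$ be the permutation lattice of all functions $V^*\setminus\{0\} \lra \W$. Elements of $N$ vanish at $0$, so that $N \subset P$. Averaging over $k^\times$ gives a $G$-equivariant retraction
$$\rho: P \lra N, \qquad \rho(w)(\phi)=\frac{1}{q-1}\sum_{\lambda \in k^\times}\chi_n(\lambda)^{-1}w(\lambda\phi).$$
In particular $N \cap p^aP=p^aN$, and $M/p^aN$ is a submodule of $P/p^aP$. Applying (Pull) to the reduction
$$f_0: P/p^bP \lra P/p^aP$$
yields the surjection $(M+p^aP)/p^bP \lra M/p^aN$. It factors as
$$(M+p^aP)/p^bP \stackrel{\rho}{\lra} M/C \stackrel{f}{\lra} M/p^aN,$$
because $\rho$ is the identity on $M$, maps $p^aP$ into $p^aN \subset M$, and maps $p^bP$ into $C$. So $f$ is obtained from $f_0$ by (Pull) followed by (Push). All these modules are killed by $p^b$, and on such modules, tensoring with $\T$ merely twists the action by a character. Hence $f \otimes \T$ is obtained from $f_0 \otimes \T$ in the same way. It suffices to prove both assertions for $f_0$.

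1) Splitting $V^*\setminus\{0\}$ into orbits, we see that $f_0$ is a direct sum of surjections induced from $\W_b \lra \W_a$, with trivial action of a stabilizer. The latter map is the composite of the reductions $\W_{i+1} \lra \W_i$, for $a \leq i \leq b-1$. Each of these is the pullback of $\W_b \lra \W_{b-1}$ to the submodule $p^{b-1-i}\W_{b-1} \simeq \W_i$.

2) Given an open subgroup of $G$, split $V^*\setminus\{0\}$ into orbits under it, and apply Shapiro's Lemma. We are reduced to showing that $\T \lra \T/p^a$ is $s$-surjective. We use induction on $a$, the case $a=1$ being the hypothesis. For $a \geq 2$, consider the exact sequence
$$0 \lra \T/p^{a-1} \stackrel{p}{\lra} \T/p^a \lra \T/p \lra 0.$$
Let $U \subset G$ be open, and let $c \in H^s(U,\T/p^a)$. After subtracting a class that comes from $H^s(U,\T)$, we may assume that $c$ dies in $H^s(U,\T/p)$. Then $c$ is the image of a class in $H^s(U,\T/p^{a-1})$. By induction, that class lifts to some $c' \in H^s(U,\T)$, and $pc'$ lifts $c$.
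\end{dem}

\section{The Stable Lifting Theorems.}\label{secstable}

We now prove Theorems 16.2 and 16.3 of \cite{DCF1}. The value $n=0$ is allowed, whenever it satisfies the stated inequality. Our way of writing cyclotomic twists is compared with the original one in Remark \ref{twists}.

\begin{thm}[First Stable Lifting Theorem]\label{first}
Consider a $(k,G)$-module $V$ of dimension $d \geq 1$, and integers $t \geq 1$ and $n \geq 0$ such that $n \geq r(d-1)-1$.

1) The surjection
$$\Frob^t: \Om^{n+t}(V) \lra \Om^n(V^{(t)})$$
is of Kummer type, of depth $\leq n+t$.

2) For every $s$-cyclotomic module $\T$ of depth $n+t$, the map $\Frob^t \otimes \T$ is $s$-surjective.
\end{thm}

\begin{dem}
Put $N:=N_{n+t}(V)$ and $M:=M_{n+t}(V)$. We have $\chi_n(\lambda^{p^t})=\chi_{n+t}(\lambda)$. By (\ref{twist}), composition with the bijection $\phi \mapsto \phi^{(t)}$ is therefore a $\W$-linear and $G$-equivariant isomorphism $N_n(V^{(t)}) \simeq N$, which sends $\widehat{v^{(t)}}$ to $\hat v$. Proposition \ref{presentation} gives
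$$\Om^{n+t}(V) \simeq M/p^{n+t+1}N \qquad \mbox{and} \qquad \Om^n(V^{(t)}) \simeq M/p^{n+1}N,$$
where both $(v)_{n+t}$ and $(v^{(t)})_n$ correspond to the class of $\hat v$. So $\Frob^t$ is the quotient map. Apply Lemma \ref{lattice}, with $a=n+1$, $b=n+t+1$ and $C=p^bN$.
\end{dem}

\begin{thm}[Second Stable Lifting Theorem]\label{second}
Consider a $(k,G)$-module $V$ of dimension $d \geq 2$, and an integer $n \geq r(d-1)-1$.

1) The natural surjection
$$\Sigma: \bigoplus_{L \in \P(V)}\Om^n(L) \lra \Om^n(V)$$
is of Kummer type, of depth $\leq n+r(d-1)$.

2) For every $s$-cyclotomic module $\T$ of depth $n+r(d-1)$, the map $\Sigma \otimes \T$ is $s$-surjective.
\end{thm}

\begin{dem}
Put $N:=N_n(V)$ and $M:=M_n(V)$. Corollary \ref{lines} and Proposition \ref{presentation} identify $\Sigma$ with the quotient map $M/p^{n+1}M \lra M/p^{n+1}N$. By Lemma \ref{hyperplane}, we have $p^{n+1+e}N \subset p^{n+1}M$. Apply Lemma \ref{lattice}, with $a=n+1$, $b=n+1+e$ and $C=p^{n+1}M$.
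\end{dem}

\begin{rem}\label{twists}
In \cite{DCF1}, part 2) of each theorem is written for the twist $A(s)=A \otimes \T^{\otimes s}$. This is our statement, applied to $\T^{\otimes s}$. The hypothesis is then that $\T^{\otimes s}$ satisfies Definition \ref{cyclo}. It is the one that the original proof uses, and it is made explicit in \cite{DCF2}, Definition 4.3. For $s=1$, there is no difference.

For $s \geq 2$, one cannot in general impose Definition \ref{cyclo} on $\T$ alone, and twist by $\T^{\otimes s}$. To see this, take $p$ odd, $k=\F_p$ and $G=\Z_p^2 \rtimes \Z_p$, where the second factor acts through the scalar character $\theta$ with $\theta(1)=1+p$. Let $U \subset G$ be open, and let $A$ be a $(\W,G)$-module on which $\Z_p^2$ acts trivially. The Hochschild--Serre spectral sequence identifies $H^3(U,A)$ with the module of coinvariants $(A \otimes \theta^{-2})_U$, naturally in $A$. For $\T=(\Z/p^3) \otimes \theta^2$, the map $H^3(U,p\T) \lra H^3(U,\T)$ is thus injective, and $\T$ is $2$-cyclotomic. For $\T'=\T^{\otimes 2}$, the map $H^3(G,p^2\T') \lra H^3(G,\T')$ is the zero map $\Z/p \lra \Z/p$. Hence $\T' \lra \T'/p^2$ is not $2$-surjective. This is the twisted Frobenius for $V=\F_p$ and $n=t=1$.
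\end{rem}

To close, we recover the application to Galois cohomology (\cite{DCF1}, Corollary 16.4).

\begin{coro}
Let $F$ be a field in which $p \neq 0$, let $G=\Gal(F_{sep}/F)$, and let $V$ be a two-dimensional $(\F_p,G)$-module. For $v \in V\setminus\{0\}$, with stabilizer $G_v$, consider the composite
$$H^1(G_v,\F_p) \stackrel{1 \mapsto v}{\lra} H^1(G_v,V) \stackrel{\Cor}{\lra} H^1(G,V).$$
The images of these maps generate $H^1(G,V)$.
\end{coro}

\begin{dem}
Kummer theory gives $H^1(E,\mu_{p^i})=E^\times/E^{\times p^i}$ for every finite separable extension $E/F$. So $\mu_{p^2}$ is $1$-cyclotomic, of depth $1$. Apply Theorem \ref{second} to $V \otimes \mu_p^{\otimes -1}$, with $n=0$ and $\T=\mu_{p^2}$. We get that $\bigoplus_{L \in \P(V)}L \lra V$ is $1$-surjective.

Let $Q$ be the permutation $(\F_p,G)$-module with basis $(\epsilon_v)_{v \in V\setminus\{0\}}$. The map $Q \lra \bigoplus L$, sending $\epsilon_v$ to $v \in \F_pv$, has the equivariant section
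$$w \in L \mapsto -\sum_{v \in L\setminus\{0\}}(w/v)\,\epsilon_v,$$
where $w/v \in \F_p$ is the ratio of $w$ to $v$. Hence $H^1(G,Q) \lra H^1(G,V)$ is onto. On the summand given by the orbit of $v$, Shapiro's Lemma identifies this map with the composite of the statement.
\end{dem}

\end{document}
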